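\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\pr}{\partial}
\DeclareMathOperator{\area}{Area}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chen and Sun: for every $n\geq2$, some mean curvature flow of closed connected embedded hypersurfaces in $S^n\times[-1,1]$ exists for all time and converges to the middle slice with multiplicity $2$. The proof rests on the maximum principle and one explicit family of convex curves.
\end{abstract}

\title{A short proof of multiplicity $2$ convergence for mean curvature flow in manifolds}
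\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Mean curvature flow decreases area, so a flow that exists for all time, called an \textbf{immortal} flow, is expected to approach a minimal hypersurface. Mramor and Sun \cite{MS} proved a general result of this kind in closed $3$-manifolds. Their limits are allowed to have multiplicity, meaning that several sheets of the flow may come together on one sheet of the limit.

For closed embedded surfaces in $\R^3$, Bamler and Kleiner \cite{BK} showed that higher multiplicity does not occur in the blow-up of a finite time singularity. At infinite time it does occur. Chen and Sun found a connected flow in $\R^3$ that tends to a double plane \cite{CS1}, and they found compact examples in \cite{CS2}. In this paper we give a new proof of the main theorem of \cite{CS2}. Throughout, $S^n$ is the unit round sphere and products carry the product metric.

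\begin{thm}[Chen--Sun]\label{main}
Let $n\geq2$. There is an immortal mean curvature flow $(M(t))_{t\geq0}$ of smooth closed connected embedded hypersurfaces in $S^n\times[-1,1]$ whose limit as $t\to\infty$ is $S^n\times\{0\}$ with multiplicity $2$.
\end{thm}

The convergence holds in the sense of varifolds. Moreover, over any compact subset of $S^n$ that avoids the two poles, $M(t)$ eventually consists of two graphs, and both tend to $0$ smoothly.

The only earlier proof that we know is the one in \cite{CS2}. It analyzes the finite time singularities of a family of flows in order to find an immortal flow among them. This involves tangent flows and the classification of rotationally symmetric shrinkers, a generalization of Angenent's shrinking doughnut \cite{Ang}, gradient estimates based on the Sturmian theorem, and estimates for the period of the spherical catenoids. A further gradient estimate identifies the limit. None of these is needed here, and we never examine a singularity.

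The strategy is as follows. We consider two sheets joined by a neck at each pole, and we apply the maximum principle to the \emph{slope} of the profile curve. There are two barriers. One is an explicit oval whose neck radius $\rho(t)$ is positive for all time, and the other is a static catenoid with neck radius $\pi/3$. As long as the neck radius $r(t)$ of the flow lies between $\rho(t)$ and $\pi/3$, the slope of the flow lies between the slopes of the barriers, and this keeps the flow smooth. If $r(t)$ reaches an end of this interval, then integrating the slope inequality puts the whole flow on one side of that barrier, so $r(t)$ can never reach the other end. By connectedness, some flow in a one-parameter family stays in the interval forever. Its convergence follows from the decrease of area.

The symmetry class, the catenoid barriers and the idea of interpolating between small and large necks come from \cite{CS1,CS2}, and the time integral of $\int H^2$ also appears in \cite{CS1}. Our form of the interpolation is Wa\.zewski's topological principle \cite{Waz}. Slope equations and comparison with catenoids are used in \cite{AAG}, the flux below is a classical first integral (see \cite{KKS}), and the area computation in Lemma \ref{height} is familiar from curve shortening \cite{GH}. Lee and Tsai \cite{LT} use a different one-parameter family of barrier curves for infinite time singularities of Lagrangian flows. What we add is the oval, which is a barrier both for the slope and for the flow itself, and the monotonicity of the maximal flux.

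\section{Preliminary}

\subsection{Rotationally symmetric mean curvature flows}
We work in $S^n\times\R$ and put $m=n-1\geq1$. Let $x\in[0,\pi]$ be the distance to the north pole of $S^n$, and let $y$ be the coordinate on $\R$. A closed embedded curve in the strip $(0,\pi)\times\R$ generates by rotation an embedded hypersurface diffeomorphic to $S^1\times S^{m}$, which is connected.

Our closed curves are smooth and invariant under $y\mapsto-y$ and $x\mapsto\pi-x$. We write $s$ for clockwise arclength, $(\cos\theta,\sin\theta)$ for the unit tangent, and $\nu=(-\sin\theta,\cos\theta)$ for the outward normal. Following \cite{CS2}, we call the curve \textbf{ascending} if its part in $\{x\leq\frac\pi2,\ y\geq0\}$ is a single arc from the \textbf{head point} $(r,0)$ to a point $(\frac\pi2,h)$, with $0<\theta<\frac\pi2$ in the interior of the arc. By symmetry, $\theta=\frac\pi2$ at the head point and $\theta=0$ at the other end. The arc is a graph $y=v(x)$ over $[r,\frac\pi2]$, and we define its \textbf{slope function}, \textbf{flux} and \textbf{maximal flux} by
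\[
p=\sin\theta,\qquad F=p\sin^m x,\qquad \mu=\max_{[r,\pi/2]}F.
\]
Thus $p(r)=1$, $p(\frac\pi2)=0$ and $\mu\geq\sin^m r$. Since $v(r)=0$ and $v_x=p/\sqrt{1-p^2}$, of two arcs with the same head point the one with the larger slope function lies on top.

The following formulas are derived in Appendix \ref{app}. The mean curvature vector is $H\nu$, where
\begin{equation}\label{H}
H=\theta_s+m\cot x\sin\theta=p_x+mp\cot x=\frac{F_x}{\sin^m x}.
\end{equation}
For any smooth family of ascending curves, let $D$ be the outward normal speed minus $H$. Then
\begin{equation}\label{slope}
\pr_x\Big(\frac{D}{\cos\theta}\Big)=\frac{p_t-Q[p]}{\cos^3\theta},\qquad\text{where}\quad Q[p]=(1-p^2)H_x+p\,p_xH.
\end{equation}
In particular, $p_t=Q[p]$ along a mean curvature flow. By \eqref{H}, $Q[p]=Q(x,p,p_x,p_{xx})$ is a smooth function of its arguments for $0<x<\pi$, and it is nondecreasing in $p_{xx}$ when $|p|\leq1$.

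Besides the scalar maximum principle, we use three standard facts.

\smallskip
\noindent\textbf{(A) Local theory} (see \cite{Hui,Lun,Man}). A closed embedded hypersurface has a unique maximal smooth flow. The flow preserves embeddedness and symmetries, and it continues as long as the curvature is bounded. If it exists on $[0,t_1]$, then so do the flows of smoothly nearby hypersurfaces, and they depend continuously on the initial data.

\smallskip
\noindent\textbf{(B) Comparison principle} (see \cite{Man}). Let $\Omega_t$ be compact domains whose boundaries move by mean curvature, and let $K_t$ be a smooth family of smooth closed domains. If the outward normal speed of $\pr K_t$ is at most its $H$, then the inclusion $K_t\subset\Omega_t$ is preserved in time. If it is at least $H$, then $\Omega_t\subset K_t$ is preserved. The boundaries may touch: this case reduces to the disjoint one by perturbing the initial $\Omega_t$ and using (A).

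\smallskip
\noindent\textbf{(C) Interior estimates} (see \cite{LSU}). Let $w$ be a smooth solution of $w_t=A(z,w,w_z)w_{zz}+B(z,w,w_z)$ in one space variable, with $A>0$ and $B$ smooth. If $(z,w,w_z)$ stays in a compact subset of the domain of $A$ and $B$, then each derivative of $w$ is uniformly bounded at any fixed distance from the parabolic boundary.

\subsection{Minimal hypersurfaces as barriers}\label{catenoid}
For $0<b<\frac\pi2$, the \textbf{spherical catenoid} is generated by the curve $x=u(y)$, where
\[
u_{yy}=m(1+u_y^2)\cot u,\qquad u(0)=b,\quad u_y(0)=0.
\]
The first integral $\sin^m u=(1+u_y^2)^{1/2}\sin^m b$ shows that $u$ is defined on $\R$ and takes values in $[b,\pi-b]$. The function $u$ is even, and for $y\geq0$ it is convex and increasing until it reaches $\frac\pi2$. This first arc is a graph over $[b,\frac\pi2]$ with slope function
\[
p_b(x)=\Big(\frac{\sin b}{\sin x}\Big)^m .
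\]
Its flux is constant, so $H=0$ and $Q[p_b]=0$. We write $N_b=\{x\geq u(y)\}$ for the static domain that the catenoid bounds.

\subsection{Ovals}
Put $\sigma=\sin^2x$ and
\[
G(x)=(1+4\sigma)\cos x,\qquad g(x)=\frac{G(x)}{\sin^m x}=\frac{\cot x+2\sin2x}{\sin^{m-1}x}.
\]
The last numerator is nonnegative on $(0,\frac\pi2]$, and its derivative is $-(1-4\sigma+8\sigma^2)/\sigma<0$. Since $g(\pi-x)=-g(x)$, it follows that $g'<0$ on $(0,\pi)$.

For $0<a<\frac\pi2$, solve
\[
x_s=\cos\theta,\quad y_s=\sin\theta,\quad \theta_s=\frac{g'(x)}{g(a)},\qquad (x,y,\theta)|_{s=0}=(a,0,\tfrac\pi2).
\]
Along the solution $\sin\theta=g(x)/g(a)$. Hence $x$ stays in $[a,\pi-a]$, and $\theta$ decreases at a definite rate until it reaches $0$, at which point $x=\frac\pi2$. The system is invariant under both reflections, so the solution closes up to a smooth, strictly convex, ascending curve $\Gamma_a$ that depends smoothly on $a$. We call $\Gamma_a$ an \textbf{oval}. Its head point is $(a,0)$ and its slope function is $g/g(a)$.

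\begin{lem}\label{oval}
There is a smooth decreasing function $\rho:[0,\infty)\to(0,\frac\pi6)$ with the following properties.
\begin{enumerate}
\item The slope function $P(x,t)=g(x)/g(\rho(t))$ of $\Gamma_{\rho(t)}$ satisfies $P_t\leq Q[P]$ for $\rho(t)<x<\frac\pi2$.
\item The outward normal speed of $\Gamma_{\rho(t)}$ is everywhere at most $H$.
\end{enumerate}
\end{lem}

\begin{proof}
On $(0,\frac\pi2)$ define
\[
q=\frac{G'}{G},\qquad \alpha=\frac{G''-mG'\cot x}{G},\qquad \beta=q^2-mq\cot x.
\]
From $G'=(7-12\sigma)\sin x$ and $G''=(7-36\sigma)\cos x$ we get
\[
q=\frac{7-12\sigma}{1+4\sigma}\tan x,\qquad
\alpha+7m=\frac{7+(40m-36)\sigma}{1+4\sigma}>1,\qquad
\beta+7m=q^2+\frac{40m\sigma}{1+4\sigma}.
\]
The function $\beta+7m$ tends to $0$ as $x\to0$, increases on some interval $(0,x_0]$, and has a positive lower bound on $[x_0,\frac\pi2)$. So we can fix $\rho_0\in(0,\frac\pi6)$ such that
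\begin{equation}\label{ab}
\beta(a)\leq\min\{\alpha(x),\beta(x)\}\qquad\text{whenever } 0<a\leq\rho_0\text{ and } a\leq x<\tfrac\pi2 .
\end{equation}
Let $\rho$ solve $\rho'=-q(\rho)$ with $\rho(0)=\rho_0$. Since $0<q\leq7\tan x$ on $(0,\rho_0]$, the solution decreases and exists for all $t\geq0$, with $\sin\rho(t)\geq e^{-7t}\sin\rho_0$.

Now $P_x=P(q-m\cot x)$, so the mean curvature of the oval is $H=Pq$. Therefore
\[
H_x=P\alpha,\qquad PP_xH=P^3\beta,\qquad P_t=P\beta(\rho).
\]
Since $0\leq P\leq1$, \eqref{ab} gives
\[
P_t-Q[P]=P\big[\beta(\rho)-(1-P^2)\alpha(x)-P^2\beta(x)\big]\leq0,
\]
which is (1).

At the head point the outward speed is $-\rho'=q(\rho)=H$, so $D=0$ there. Measure $s$ from the head point. As $D$ is smooth and even in $s$, we have $D=O(s^2)$. On the other hand, $\cos\theta\geq cs$ for small $s>0$ and some $c>0$, because $\theta_s<0$. Thus $D/\cos\theta\to0$ as $x\searrow\rho$. By (1) and \eqref{slope}, $D/\cos\theta$ is nonincreasing in $x$. Hence $D\leq0$ on the arc, and (2) follows by symmetry.
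\end{proof}

We fix $\rho$, $\rho_0=\rho(0)$ and $P$ for the rest of the paper.

\section{Main result}

\subsection{Rotationally symmetric mean curvature flow}
Let $(M(t))_{t\in[0,T)}$ be the maximal flow of the hypersurface generated by an ascending curve $\gamma_0$. It is a family of equivariant embeddings of $S^1\times S^m$, so it avoids $\{x=0\}$ and $\{x=\pi\}$. It is therefore generated by closed curves $\gamma_t$ in the strip, which satisfy $\pr_t\gamma=H\nu$.

\begin{lem}\label{ascending}
Every $\gamma_t$ is ascending, and $h(t)$ is nonincreasing.
\end{lem}

\begin{proof}
Follow the ascending arc of $\gamma_0$ under $\pr_t\gamma=H\nu$. By symmetry its endpoints remain on $\{y=0\}$ and $\{x=\frac\pi2\}$, with $\theta=\frac\pi2$ and $\theta=0$ respectively. Along the arc,
\begin{equation}\label{angle}
\theta_t=H_s=\theta_{ss}+m\cot x\cos\theta\;\theta_s-m\frac{\sin\theta\cos\theta}{\sin^2x}.
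\end{equation}
The constants $0$ and $\frac\pi2$ solve this equation, so the strong maximum principle keeps $0<\theta<\frac\pi2$ in the interior. At the endpoint on $\{x=\frac\pi2\}$ this gives $h'=H=\theta_s\leq0$.
\end{proof}

The next proposition is the key step. A slope bound persists until the head point of the flow meets the head point of the barrier, and after that the barrier confines the neck.

\begin{prop}\label{trap}
Let $0\leq t_0\leq t_1<T$ and $0<b<\frac\pi2$.
\begin{enumerate}
\item Suppose that $r\geq\rho$ on $[t_0,t_1]$ and $p\geq P$ at time $t_0$. Then $p\geq P$ on $[t_0,t_1]$. If also $r(t_1)=\rho(t_1)$, then $r\leq\rho$ on $[t_1,T)$.
\item Suppose that $r\leq b$ on $[t_0,t_1]$ and $\mu(t_0)\leq\sin^m b$. Then $\mu\leq\sin^m b$ on $[t_0,t_1]$. If also $r(t_1)=b$, then $r\geq b$ on $[t_1,T)$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (2), $F\leq\sin^m b$ holds automatically for $x\leq b$, and for $x\geq b$ it says that $p\leq p_b$. So for $t\in[t_0,t_1]$ we consider
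\[
w=P-p\ \text{ on } r(t)\leq x\leq\tfrac\pi2\ \text{ in case (1)},\qquad
w=p-p_b\ \text{ on } b\leq x\leq\tfrac\pi2\ \text{ in case (2)}.
\]
In both cases $w$ is continuous on a compact region, and $w\leq0$ at $t=t_0$ and at $x=\frac\pi2$. At the left endpoint the subtracted function equals $1$, so $w\leq0$ there too.

Let $\bar p$ denote the barrier, $P$ or $p_b$. Suppose that $e^{-Lt}w$ has a positive maximum, where $L$ is a constant. At that point $w_x=0$, $w_{xx}\leq0$ and $w_t\geq Lw$. We use $p_t=Q[p]$, together with $P_t\leq Q[P]$ or $Q[p_b]=0$. Since $Q$ is monotone in its last argument,
\[
Lw\leq w_t\leq\big|Q(x,\bar p,\bar p_x,\bar p_{xx})-Q(x,p,\bar p_x,\bar p_{xx})\big|\leq L_0w .
\]
Here $L_0$ depends only on the region and on the smooth function $\bar p$. Taking $L>L_0$ gives a contradiction, so $w\leq0$.

Now suppose that the head points agree at time $t_1$, and let $\Omega_t$ be the domain enclosed by $M(t)$. In case (1), integrating $p\geq P$ from the common head point shows that $\Gamma_{\rho(t_1)}$ lies in $\Omega_{t_1}$, as does the domain it encloses. By Lemma \ref{oval}(2) and (B), $\Gamma_{\rho(t)}$ lies in $\Omega_t$ for all $t\in[t_1,T)$, and so $r(t)\leq\rho(t)$. In case (2), integrating $p\leq p_b$ shows that $\Omega_{t_1}\subset N_b$. By (B), $\Omega_t\subset N_b$ for all $t\in[t_1,T)$, and so $r(t)\geq b$.
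\end{proof}

\begin{prop}\label{extend}
If $\rho\leq r\leq\frac\pi3$, $p\geq P$ and $\mu\leq\sin^m\frac\pi3$ on $[0,T)$, then $T=\infty$.
\end{prop}

\begin{proof}
Suppose that $T<\infty$. The curves stay in the rectangle $[\rho(T),\pi-\rho(T)]\times[-h(0),h(0)]$. Let $x_1=\frac{5\pi}{12}$ and $c=P(x_1,T)>0$. On $[r,x_1]$ we have $p\geq c$, since $P$ is nonincreasing in $x$ and in $t$. On $[x_1,\frac\pi2]$ we therefore have $v\geq\frac{\pi}{12}c$, and there we also have $p\leq p_{\pi/3}(x_1)<1$. Let $X$ be the position vector relative to $(\frac\pi2,0)$. In both ranges of $x$, the quantity
\[
\langle X,\nu\rangle=(\tfrac\pi2-x)\,p+v\sqrt{1-p^2}
\]
has a positive lower bound independent of $t$.

Thus $\gamma_t$ is a polar graph $R(\varphi,t)$ about $(\frac\pi2,0)$. Since $\langle X,\nu\rangle=R^2(R^2+R_\varphi^2)^{-1/2}$, the functions $R$, $1/R$ and $R_\varphi$ are bounded. By \eqref{H}, the flow has the form
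\[
R_t=\frac{R_{\varphi\varphi}}{R^2+R_\varphi^2}+B(\varphi,R,R_\varphi),
\]
with $B$ smooth where $R>0$ and $0<x<\pi$. By (C), the curvature of $M(t)$ stays bounded as $t\to T$. This contradicts the maximality of $T$.
\end{proof}

\subsection{Interpolation family of hypersurfaces}
The ovals also serve as our initial data.

\begin{thm}\label{immortal}
For some $\eta\in[\rho_0,\frac\pi3]$, the flow starting from $\Gamma_\eta$ is immortal and satisfies $\rho\leq r\leq\frac\pi3$ and $\mu\leq\sin^m\frac\pi3$ for all time.
\end{thm}

\begin{proof}
For $a\in I=[\rho_0,\frac\pi3]$, consider the maximal flow starting from $\Gamma_a$, with head point $(r_a(t),0)$. At time $0$ we have $p=g/g(a)\geq g/g(\rho_0)=P$. We also have $\mu(0)\leq\sin^m\frac\pi3$. Indeed, the bound on $F$ is automatic for $x\leq\frac\pi3$, and on $[\frac\pi3,\frac\pi2]$ we have $G'<0$, so that
\[
F=\frac{G(x)}{g(a)}\leq\frac{G(\pi/3)}{g(\pi/3)}=\sin^m\tfrac\pi3 .
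\]
Thus the initial conditions in both parts of Proposition \ref{trap} hold, with $t_0=0$ and $b=\frac\pi3$.

By (A), the sets
\[
I_-=\{a\in I: r_a(t)<\rho(t)\text{ for some }t\},\qquad
I_+=\{a\in I: r_a(t)>\tfrac\pi3\text{ for some }t\}
\]
are open in $I$. Suppose that $r_a$ meets $\rho$ or $\frac\pi3$, and let $t_1\geq0$ be the first time it does so. Then $\rho\leq r_a\leq\frac\pi3$ on $[0,t_1]$. If $r_a(t_1)=\rho(t_1)$, Proposition \ref{trap}(1) gives $r_a\leq\rho$ from then on, so $a\notin I_+$. If $r_a(t_1)=\frac\pi3$, Proposition \ref{trap}(2) gives $a\notin I_-$ in the same way. Hence $I_-\cap I_+=\emptyset$, and the case $t_1=0$ shows that $\rho_0\notin I_+$ and $\frac\pi3\notin I_-$.

Since $I$ is connected, there is an $\eta\in I\setminus(I_-\cup I_+)$. Its flow satisfies $\rho\leq r\leq\frac\pi3$ as long as it exists. By Proposition \ref{trap} it also satisfies $p\geq P$ and $\mu\leq\sin^m\frac\pi3$, and by Proposition \ref{extend} it is immortal.
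\end{proof}

\subsection{Multiplicity \texorpdfstring{$2$}{2} convergence}
From now on, $M(t)$ is the flow given by Theorem \ref{immortal}.

\begin{lem}\label{flux}
The maximal flux $\mu(t)$ decreases to $0$. Consequently $r(t)\to0$, and $v_x\to0$ uniformly on compact subsets of $(0,\frac\pi2]$.
\end{lem}

\begin{proof}
We have $F_x=H\sin^m x$ and $F(\frac\pi2)=0$. By the Cauchy--Schwarz inequality and the first variation formula,
\[
\mu(t)^2\leq\frac\pi2\int_r^{\pi/2}H^2\sin^{2m}x\,dx\leq C\int_{M(t)}H^2=-C\frac{d}{dt}\area(M(t)),
\]
where $C$ depends only on $n$. Hence
\begin{equation}\label{L2}
\int_0^\infty\mu(t)^2\,dt<\infty .
\end{equation}

Fix $t_0$, and define $b\in[r(t_0),\frac\pi3]$ by $\sin^m b=\mu(t_0)$. Suppose that $r=b$ at some first time $t_1\geq t_0$. Then Proposition \ref{trap}(2) gives $\mu\geq\sin^m r\geq\sin^m b$ on $[t_1,\infty)$, contrary to \eqref{L2}. So $r<b$ on $[t_0,\infty)$, and the same proposition gives $\mu\leq\mu(t_0)$ there. Thus $\mu$ is nonincreasing, and it tends to $0$ by \eqref{L2}. The remaining claims follow from $\sin^m r\leq\mu$ and $0\leq p\leq\mu/\sin^m x$.
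\end{proof}

\begin{lem}\label{height}
The height $h(t)$ tends to $0$.
\end{lem}

\begin{proof}
By Lemma \ref{ascending}, $h(t)$ has a limit $h_\infty\geq0$. By Lemma \ref{flux}, $v(b,t)\to h_\infty$ for each $b\in(0,\frac\pi2)$. The planar area $A(t)=\int_r^{\pi/2}v\,dx$ is at most $\frac\pi2h(0)$. Once $r(t)<b$, integrating \eqref{H} over the ascending arc gives
\[
A'(t)=\int H\,ds=-\frac\pi2+m\int\cot x\,dy\geq-\frac\pi2+m\,v(b,t)\cot b .
\]
If $h_\infty>0$, choose $b$ with $mh_\infty\cot b>\frac\pi2$. Then $A(t)\to\infty$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The flow $M(t)$ is immortal, and each $M(t)$ is a smooth embedded $S^1\times S^{n-1}$. By Lemma \ref{height}, after a translation in time the flow lies in $S^n\times(-1,1)$.

Fix a small $\e>0$, and extend $v$ evenly across $x=\frac\pi2$. For large $t$ we have $r(t)<\e$, so the part of $M(t)$ in $\{\e\leq x\leq\pi-\e\}$ consists of the two graphs $y=\pm v(x,t)$. By Lemmas \ref{flux} and \ref{height}, $v\to0$ in $C^1([\e,\pi-\e])$. Since
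\[
v_t=\frac{v_{xx}}{1+v_x^2}+m\,v_x\cot x
\]
and $\e$ is arbitrary, (C) and interpolation upgrade this to smooth convergence.

Finally, $x$ and $y$ are both monotone along the ascending arc, so its part in $\{x\leq\e\}$ has length at most $\e+h(t)$. The rest of $M(t)$, outside the two graphs, therefore has area at most $C(\e+h(t))$. Letting $t\to\infty$ and then $\e\to0$, we conclude that $M(t)$ converges as a varifold to $S^n\times\{0\}$ with multiplicity $2$.
\end{proof}

\begin{rmk}
The proof also bounds the neck radius. Since $\mu$ is monotone, \eqref{L2} gives $\mu(t)\leq Ct^{-1/2}$. Together with $r\geq\rho$, this yields $ce^{-7t}\leq r(t)\leq Ct^{-1/(2n-2)}$ for large $t$. We do not claim that either rate is sharp.
\end{rmk}

\appendix
\section{Equations for the profile curves}\label{app}

Away from the poles, the metric of $S^n\times\R$ is $dx^2+dy^2+\sin^2x\,g_{S^m}$. A hypersurface generated by a curve therefore has area element $\sin^m x\,ds\,d\omega$, where $d\omega$ is the area element of $S^m$. Its principal curvatures with respect to $\nu$ are $\theta_s$ and, with multiplicity $m$, $-\pr_\nu\log\sin x=\cot x\sin\theta$. On a graph, $\theta_s=\theta_x\cos\theta=p_x$. This proves \eqref{H}. A plane curve moving by $\pr_t\gamma=H\nu$ satisfies $\theta_t=H_s$, and differentiating \eqref{H} gives \eqref{angle}.

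A moving graph $y=v(x,t)$ has outward normal speed $v_t\cos\theta$, so
\[
\frac{D}{\cos\theta}=v_t-\frac{H}{\sqrt{1-p^2}}.
\]
Since $v_x=p/\sqrt{1-p^2}$, we have
\[
v_{xt}=\frac{p_t}{(1-p^2)^{3/2}},\qquad
\pr_x\frac{H}{\sqrt{1-p^2}}=\frac{(1-p^2)H_x+p\,p_xH}{(1-p^2)^{3/2}}.
\]
Subtracting these two identities gives \eqref{slope}.

\end{document}
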